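\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question}{Question}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\Bignorm}[1]{\Bigl\lVert#1\Bigr\rVert}
\newcommand{\term}[1]{\textit{\textbf{#1}}}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Uniform structure of Lorentz spaces]
{The uniform structure\\ of classical Lorentz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $1<p<\infty$, $1\le q<\infty$ and $p\ne q$. We prove that the Lorentz
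spaces $\ell_{p,q}$ and $L_{p,q}(0,\infty)$ are not determined by their
uniform structure: each is uniformly homeomorphic, but not isomorphic, to the
$\ell_q$-sum of countably many copies of itself.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Uniform homeomorphisms}
A bijection between Banach spaces is a \term{uniform homeomorphism} if it and
its inverse are uniformly continuous. A Banach space $X$ is \term{determined
by its uniform structure} if every Banach space uniformly homeomorphic to $X$
is linearly isomorphic to~$X$. A basic problem of the nonlinear theory is to
decide which classical spaces have this property; see \cite[Chapter~10]{BL}
and~\cite{GLZ}.

Johnson, Lindenstrauss and Schechtman~\cite{JLS} proved that $\ell_p$ has the
property for $1<p<\infty$. By~\cite{JLS} and~\cite{KR}, so does
$\ell_p\oplus\ell_q$ when $p,q\in(1,\infty)\setminus\{2\}$. The first separable
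space without it is due to Ribe~\cite{Ribe}, and a uniformly convex example
followed in~\cite{AL}. Later examples include convexified Tsirelson
spaces~\cite{JLS} and certain subspaces of~$\ell_p$~\cite{Kalton}. A recent
preprint~\cite{OAI} gives non-isomorphic separable spaces which are even
Lipschitz equivalent.

Here we solve the problem for $\ell_{p,q}$ and $L_{p,q}(0,\infty)$, where
$1<p<\infty$, $1\le q<\infty$ and $p\ne q$. To our knowledge, the answer was
not known for any of these spaces. All scalars are real. The complex case
follows by restricting scalars.

\subsection{Tame bijections}
Let $K\ge1$ and $\varepsilon>0$. A map $F$ between Banach spaces is
\term{$(K,\varepsilon)$-Lipschitz} if $F(0)=0$ and
$$
\norm{F(z)-F(z')}\le K\norm{z-z'}+\varepsilon\bigl(\norm z+\norm{z'}\bigr)
$$
for all $z,z'$. A bijection $F$ is \term{$(K,\varepsilon)$-tame} if $F$ and
$F^{-1}$ are $(K,\varepsilon)$-Lipschitz and, for every $\eta>0$, both are also
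$(K_\eta,\eta)$-Lipschitz for some $K_\eta$. The last condition makes them
uniformly continuous on bounded sets. Estimates of this kind were used for
homogeneous maps by Kalton~\cite{Kalton}.

\begin{remark}\label{permanence}
Let $\varepsilon\le1$.
\begin{enumerate}
\item A $(K,\varepsilon)$-tame bijection satisfies
$\norm z/(2K)\le\norm{F(z)}\le2K\norm z$.
\item If $F_i$ is $(K_i,\varepsilon_i)$-Lipschitz for $i=1,2$ and
$\norm{F_1(z)}\le C\norm z$, then $F_2F_1$ is
$(K_1K_2,K_2\varepsilon_1+C\varepsilon_2)$-Lipschitz. Hence a composition of
$N$ bijections which are $(K,\varepsilon)$-tame is $(A,A\varepsilon)$-tame,
with $A=A(K,N)$. (For the condition involving $\eta$, choose $\varepsilon_2$
before~$\varepsilon_1$.)
\item By Minkowski's inequality, a map which acts coordinatewise on an
$\ell_q$-sum, using finitely many different $(K,\varepsilon)$-tame bijections,
is $(K,\varepsilon)$-tame.
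\end{enumerate}
\end{remark}

\subsection{Lorentz spaces}
Fix $1<p<\infty$ and $1\le q<\infty$. Unless stated otherwise, the constants in
$\lesssim$ and $\approx$ depend only on $p$ and~$q$. For a $\sigma$-finite
measure space $(\Omega,\mu)$, the space $L_{p,q}(\Omega)$ is defined by the
lattice norm
$$
\norm f=\Bigl(\int_0^\infty\bigl(t^{1/p}f^{**}(t)\bigr)^q\,\frac{dt}t\Bigr)^{1/q},
\qquad f^{**}(t)=\frac1t\int_0^tf^*,
$$
where $f^*$ is the non-increasing rearrangement of~$\abs f$. We write
$\ell_{p,q}=L_{p,q}(\N)$. The standard facts below can be found in~\cite{BS}.
Multiplying the measure by $m$ multiplies the norm by $m^{1/p}$. Averaging over
the sets of a partition into sets of finite positive measure is a contraction.
Also, $\norm{\one_E}\approx\mu(E)^{1/p}$, so that
\begin{equation}\label{chebyshev}
\mu(\abs f>t)\lesssim\bigl(\norm f/t\bigr)^p.
\end{equation}
Discretizing the usual expression of the norm in terms of the distribution
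function gives
\begin{equation}\label{levels}
\norm f^q\approx\sum_{l\in\Z}2^{lq}\mu\bigl(\abs f>2^l\bigr)^{q/p}
\approx\sum_{l\in\Z}2^{lq}\mu\bigl(2^l<\abs f\le2^{l+1}\bigr)^{q/p}.
\end{equation}

For an interval $I=[a,b]\subseteq(0,\infty)$, put
$f^I=\min(\abs f,b)\one_{\{\abs f>a\}}$. A countable family of such intervals is
\term{sparse} if each interval $[2^l,2^{l+1}]$ meets at most ten of its members.

\begin{lemma}\label{heights}
Let $(I_k)$ be sparse.
\begin{enumerate}
\item\label{lower} For every $f$ we have
$\sum_k\norm{f^{I_k}}^q\lesssim\norm f^q$.
\item\label{upper} If the functions $g_k$ are disjointly supported and the
nonzero values of $\abs{g_k}$ lie in $I_k$, then
$\norm{\sum_kg_k}^q\lesssim\sum_k\norm{g_k}^q$.
\end{enumerate}
\end{lemma}

\begin{proof}
The nonzero values of $f^{I_k}$ lie in $I_k$, and $f^{I_k}\le\abs f$. By the
second formula in~\eqref{levels},
$\norm{f^{I_k}}^q\lesssim\sum2^{lq}\mu(\abs f>2^l)^{q/p}$, where the sum is over
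those $l$ for which $[2^l,2^{l+1}]$ meets~$I_k$. Summing over $k$
proves~\eqref{lower}. For~\eqref{upper}, apply the second formula
in~\eqref{levels} to $\sum_kg_k$. At most ten of the functions contribute to any
one term.
\end{proof}

\subsection{Outline of the results}
Our main result is the following.

\begin{theorem}\label{main}
Let $1<p<\infty$, $1\le q<\infty$ and $p\ne q$. Let $X$ be $\ell_{p,q}$ or
$L_{p,q}(0,\infty)$. Then $X$ and $\ell_q(X)$ are uniformly homeomorphic but not
linearly isomorphic.
\end{theorem}

By Lemma~\ref{heights}, disjoint functions whose values lie in separated ranges
add up as in~$\ell_q$. We cut each component of a vector in $\ell_q(X)$
according to the size of its values, and dilate each piece into a range reserved
for it. The main difficulty is to do this bijectively.

Section~\ref{gluing} reduces the construction of a uniform homeomorphism to that
of $(K,\varepsilon)$-tame bijections with $K$ fixed and $\varepsilon$
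arbitrarily small. Section~\ref{absorbing} provides a bijection which performs
the cutting on a single scalar, and Section~\ref{estimates} estimates its
pointwise action on Lorentz spaces. Section~\ref{linear} contains the linear
part of Theorem~\ref{main} and two corollaries.

\section{Gluing tame bijections}\label{gluing}

The method of this section, which uses better maps on larger annuli, goes back
to Ribe~\cite{Ribe}. Kalton~\cite{Kalton} developed it for homogeneous maps. Our
maps are not homogeneous, so we give a complete proof. The commutator identity
in the next lemma is a form of the Eilenberg swindle.

Throughout the section, $W$ is a Banach space isometric to $\ell_q(W)$, and
$Z=W\oplus_qW$.

\begin{lemma}\label{localize}
For every $K$ there is $A\ge1$ with the following property. If $G\colon W\to W$
is $(K,\varepsilon)$-tame, $\varepsilon\le1$, and $r>0$, then there is an
$(A,A\varepsilon)$-tame bijection $H$ of $Z$ which is the identity for
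$\norm z\le r/A$ and agrees with $G\oplus\mathrm{id}$ for $\norm z\ge Ar$.
\end{lemma}

\begin{proof}
Write $Z$ as the $\ell_q$-sum of copies of $W$ indexed by $0,1,2,\dots$, so that
$G\oplus\mathrm{id}$ acts on coordinate~$0$. Let $R_\theta$ act on each of the
pairs of coordinates $(0,1),(2,3),\dots$ by
$$
(a,b)\mapsto(a\cos\theta-b\sin\theta,\ a\sin\theta+b\cos\theta).
$$
The norm $\abs z=\sup_\theta\norm{R_\theta z}$ is invariant under these
operators, and $\norm z\le\abs z\le2\norm z$. Let $\theta(t)$ equal $0$ for
$t\le2$, equal $\pi/2$ for $t\ge3$, and be affine in between. The map
$T(z)=R_{\theta(\abs z)}z$ has inverse $z\mapsto R_{-\theta(\abs z)}z$, and both
are Lipschitz with an absolute constant. Define $R'_\theta$ and $T'$ in the same
way from the pairs $(1,2),(3,4),\dots$, leaving coordinate $0$ fixed.

The map $V(z)=rT'T(z/r)$ is bi-Lipschitz with an absolute constant. It is the
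identity for $\norm z\le r$. For $\norm z\ge3r$ it agrees with the isometry
$U=R'_{\pi/2}R_{\pi/2}$, a signed permutation of the coordinates which moves
coordinate $2k$ to coordinate $2k+2$ without changing its sign.

Let $\Gamma$ apply $G$ to the coordinates $0,2,4,\dots$ and fix the others. Then
$U\Gamma^{-1}U^{-1}$ applies $G^{-1}$ to the coordinates $2,4,\dots$ and fixes
the others. Therefore $\Gamma U\Gamma^{-1}U^{-1}=G\oplus\mathrm{id}$. Put
$$
H=\Gamma V\Gamma^{-1}V^{-1}.
$$
By Remark~\ref{permanence}, $H$ is tame with constants of the required form, and
$\Gamma^{-1}$ changes norms by a factor of at most~$2K$. Hence $H(z)=z$ for
$\norm z\le r/(2K)$, and $H(z)=(G\oplus\mathrm{id})(z)$ for $\norm z\ge6Kr$.
\end{proof}

\begin{proposition}\label{glue}
Let $X$ be a Banach space. Suppose that there is $K$ such that, for every
$\varepsilon>0$, there is a $(K,\varepsilon)$-tame bijection from $W$ onto~$X$.
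Then $W\oplus_qW$ and $X\oplus_qX$ are uniformly homeomorphic.
\end{proposition}

\begin{proof}
Let $F_k\colon W\to X$ be $(K,\varepsilon_k)$-tame for $k\ge0$, where
$\varepsilon_k\downarrow0$ will be specified shortly. Put
$\Phi_k=F_k\oplus F_{k+1}$ for even $k$ and $\Phi_k=F_{k+1}\oplus F_k$ for
odd~$k$. The map $\Phi_k^{-1}\Phi_{k+1}$ acts as $F_k^{-1}F_{k+2}$ on one summand
of $Z$ and as the identity on the other.

Apply Lemma~\ref{localize} to this map and compose with~$\Phi_k$. We obtain
$A=A(K)\ge2K$ such that, for $\varepsilon_k\le1/A$ and any $r_k>0$, there is an
$(A,A\varepsilon_k)$-tame bijection $\Psi_k\colon Z\to X\oplus_qX$ with
$\norm{\Psi_k(z)}\le A\norm z$ and
$$
\Psi_k(z)=\Phi_k(z)\ \text{ if }\norm z\le r_k/A,\qquad
\Psi_k(z)=\Phi_{k+1}(z)\ \text{ if }\norm z\ge Ar_k.
$$
Take $r_k=(5A^2)^k$ and $\varepsilon_k=r_{k+1}^{-2}$. Let $B_k$ be the closed
ball of radius $Ar_k$ in $Z$, and let $B_{-1}=\varnothing$. Define $\Psi=\Psi_k$
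on $B_k\setminus B_{k-1}$.

The bijections $\Psi_k$ and $\Phi_{k+1}$ agree outside $B_k$, so
$\Psi_k(B_k)=\Phi_{k+1}(B_k)$. Also, $\Psi_k=\Phi_k$ on $B_{k-1}$. Thus the sets
$\Phi_{k+1}(B_k)$ increase, and $\Psi$ maps $B_k\setminus B_{k-1}$ bijectively
onto $\Phi_{k+1}(B_k)\setminus\Phi_k(B_{k-1})$. Since $\Phi_{k+1}(B_k)$ contains
the ball of radius $r_k$, the map $\Psi$ is a bijection.

On the balls of radius $r_{k+1}$, the maps $\Psi_k$ and $\Psi_k^{-1}$ are
uniformly continuous, with moduli of continuity at most $At+2A/r_{k+1}$. The last
term tends to zero as $k\to\infty$. So all these restrictions have a common
modulus $\omega$ with $\omega(0+)=0$ and $\omega(1)\le2A$.

Given $z\in Z$, let $k\ge0$ be least with $\norm z\le3Ar_k$. The closed ball of
radius $2A$ about $z$ misses $B_{k-1}$ and lies in the ball of radius
$r_{k+1}/A$. Hence $\Psi=\Psi_k$ on it, and
$\norm{\Psi(z)-\Psi(z')}\le\omega(\norm{z-z'})$ whenever $\norm{z-z'}\le1$.
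Conversely, suppose that $t=\norm{w-\Psi(z)}\le1$. Then $w$ and $\Psi(z)$ have
norms at most $3A^2r_k+1\le r_{k+1}$, so
$\norm{\Psi_k^{-1}(w)-z}\le\omega(t)\le2A$. It follows that
$\Psi^{-1}(w)=\Psi_k^{-1}(w)$, and $\Psi^{-1}$ is uniformly continuous as well.
\end{proof}

\section{Absorbing one coordinate}\label{absorbing}

We first construct a bijection of $\ell_\infty\times\ell_\infty$ which, on small
vectors, moves the first entry of one sequence to the front of the other.
Sequences in $\ell_\infty$ are indexed by $j\ge1$.

Let $\tau\colon\R^2\to\R^2$ rotate a vector of Euclidean length $t$ through an
angle which is $\pi/2$ for $t\le2$, is $0$ for $t\ge3$, and is affine in between.
Then $\tau$ is a bi-Lipschitz bijection which moves no point by more than~$6$. If
$\abs a,\abs b\le1$, then $\tau(a,b)=(-b,a)$ and $\tau^{-1}(a,b)=(b,-a)$. Define
$\Theta(u,v)=(u',v')$ by
\begin{gather*}
\bigl(a(j),b(j)\bigr)=\tau\bigl(u(j),v(j)\bigr),\\
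\bigl(u'(j),v'(j+1)\bigr)=\tau^{-1}\bigl(a(j),b(j+1)\bigr),\qquad v'(1)=b(1).
\end{gather*}

\begin{lemma}\label{exchange}
The map $\Theta$ is a bijection of $\ell_\infty\times\ell_\infty$ fixing $0$, and
there is an absolute constant $L\ge1$ such that the following hold.
\begin{enumerate}
\item\label{local} The $j$-th entries of $\Theta^{\pm1}(u,v)$ are $L$-Lipschitz
functions, for the maximum norm, of the entries $u(i),v(i)$ with $\abs{i-j}\le1$.
\item\label{displace} The maps $\Theta^{\pm1}$ change each entry by at most~$12$.
\item\label{forward} If $\abs{u(i)},\abs{v(i)}\le1$ for $\abs{i-j}\le1$, then
$u'(j)=u(j+1)$ and $v'(j)=v(j-1)$, where $v(0)$ stands for $u(1)$.
\item\label{backward} If $\abs{u'(i)},\abs{v'(i)}\le1$ for $\abs{i-j}\le1$, then
$u(j)=u'(j-1)$ and $v(j)=v'(j+1)$, where $u'(0)$ stands for $v'(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each of the two steps applies $\tau^{\pm1}$ to disjoint pairs of entries. This
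gives bijectivity, \eqref{local} and~\eqref{displace}. On the entries involved
in~\eqref{forward}, the first step gives $a=-v$ and $b=u$, and the second gives
$(u'(i),v'(i+1))=(b(i+1),-a(i))$. This proves~\eqref{forward}. Reversing the two
steps proves~\eqref{backward}.
\end{proof}

Call a sequence $(t_n)_{n\in\Z}$ of positive numbers \term{admissible} if
$t_{n+1}\le t_n/(100L^2)$ for all~$n$. Fix such a sequence and put
$\Theta_n(u,v)=t_n\Theta(u/t_n,v/t_n)$. We write $n\ll0$ for ``all sufficiently
negative~$n$''. Let $\mathcal D$ be the set of families $y=(y_n)_{n\in\Z}$ in
$\ell_\infty$ such that $\norm{y_n}_\infty\le t_n/2$ for $n\ll0$. For $x\in\R$
and $y,z\in\mathcal D$, consider the following conditions on a family $(u_n)$
in~$\ell_\infty$:
\begin{align}
(z_n,u_{n+1})&=\Theta_n(u_n,y_{n+1})&&\text{for all }n\in\Z,\label{recursion}\\
u_n&=\bigl(x,y_n(1),y_n(2),\dots\bigr)&&\text{for }n\ll0.\label{start}
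\end{align}
For example, if $y=0$ and $3t_n\le\abs x\le t_{n-1}$, these conditions give
$z_n=(x,0,0,\dots)$ and $z_m=0$ for $m\ne n$. Thus the size of $x$ decides where
it is stored.

\begin{proposition}\label{cascade}
Conditions~\eqref{recursion} and~\eqref{start} define a bijection
$f\colon\R\times\mathcal D\to\mathcal D$, $f(x,y)=z$, with $f(0,0)=0$.
\end{proposition}

\begin{proof}
Let $x$ and $y$ be given. For $n\ll0$, the numbers $\abs x$, $\norm{y_n}_\infty$
and $\norm{y_{n+1}}_\infty$ are at most~$t_n$. By
Lemma~\ref{exchange}\eqref{forward}, the sequences in~\eqref{start} then
satisfy~\eqref{recursion} with $z_n=y_n$. The recursion determines all later
$u_n$ and $z_n$ uniquely, and $z\in\mathcal D$.

Now let $z\in\mathcal D$ be given. Let $\varphi_n(v)$ be the first component of
$\Theta_n^{-1}(z_n,v)$. The map $\varphi_n$ is $L$-Lipschitz, and
$\norm{\varphi_n(v)-z_n}_\infty\le12t_n$ for all~$v$.
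Condition~\eqref{recursion} says that $u_n=\varphi_n(u_{n+1})$ and that $y_{n+1}$
is the second component of $\Theta_n^{-1}(z_n,u_{n+1})$. For $r\ge1$ put
$$
u_n^{(r)}=\varphi_n\varphi_{n+1}\cdots\varphi_{n+r-1}(z_{n+r}).
$$
Since $\norm{u_n^{(r+1)}-u_n^{(r)}}_\infty\le12L^rt_{n+r}$, these sequences
converge as $r\to\infty$, and their limits satisfy $u_n=\varphi_n(u_{n+1})$. Any
solution of the latter equations satisfies
\begin{equation}\label{approximation}
\norm{u_n-z_n}_\infty\le12t_n,\qquad
\norm{u_n-u_n^{(r)}}_\infty\le12L^rt_{n+r}.
\end{equation}
So~\eqref{recursion} has exactly one solution $(u_n),(y_n)$.

For $n\ll0$ we have $\norm{z_n}_\infty\le t_n$ and
$\norm{u_{n+1}}_\infty\le13t_{n+1}\le t_n$. By
Lemma~\ref{exchange}\eqref{backward}, for $n\ll0$ the number $x=u_n(1)$ does not
depend on $n$, and $y_n(j)=u_n(j+1)=z_n(j)$ for all~$j$. Hence $y\in\mathcal D$,
and~\eqref{start} holds for exactly one~$x$.
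\end{proof}

By Lemma~\ref{exchange}\eqref{displace}, we always have
\begin{equation}\label{bounded}
\norm{z_n-y_n}_\infty\le\norm{z_n-u_n}_\infty+\norm{u_n-y_n}_\infty\le24t_{n-1}.
\end{equation}

\section{Tame bijections between $\ell_q(X)$ and $X$}\label{estimates}

From now on, $(\Omega,\mu)$ is either $\N$ with counting measure or $(0,\infty)$
with Lebesgue measure, $X=L_{p,q}(\Omega)$, and $W=\ell_q(X)$. Let
$\N_0=\N\cup\{0\}$, and let $\nu$ be the product of $\mu$ and counting measure on
$\Omega\times\N_0$.

Suppose that $(y_n)_{n\in\Z}$ is a norm bounded family in
$L_{p,q}(\Omega\times\N)$. By~\eqref{chebyshev} and the Borel--Cantelli lemma,
$(y_n(s,\cdot))_n\in\mathcal D$ for almost every $s\in\Omega$. We may therefore
apply $f$ and $f^{-1}$ separately at almost every~$s$. The resulting functions
are measurable, since each entry of $f^{\pm1}$ is a pointwise limit of continuous
functions of finitely many entries.

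Let $\rho>0$ and let $(d_m)_{m\in\Z}$ be functions on $\Omega\times\N_0$. A family
$(g_n)_{n\in\Z}$ of functions on $\Omega\times\N$ is \term{controlled} by $(d_m)$
and $\rho$ if the following hold for all~$n$:
\begin{enumerate}
\item[(a)] $\abs{g_n}\le48t_{n-1}$ and $\nu(g_n\ne0)\lesssim(\rho/t_n)^p$;
\item[(b)] for each $r\ge1$ there is a function $e_{n,r}\ge0$ such that
\begin{gather*}
\abs{g_n(s,j)}\le2L^{r+1}\max_{\abs{m-n}\le r,\ \abs{i-j}\le r+2}\abs{d_m(s,i)}
+e_{n,r}(s,j),\\
\norm{e_{n,r}}\lesssim
\Bigl(\frac{r\,t_{n-1}}{t_{n-r-1}}+\frac{L^rt_{n+r}}{t_n}\Bigr)\rho.
\end{gather*}
\end{enumerate}
By admissibility, the coefficient of $\rho$ in (b) tends to zero as $r\to\infty$.

\begin{lemma}\label{control}
Suppose that $z=f(x,y)$ and $\tilde z=f(\tilde x,\tilde y)$ at almost every
$s\in\Omega$. Put $g_n=(z_n-y_n)-(\tilde z_n-\tilde y_n)$.
\begin{enumerate}
\item\label{direct} Suppose that $x,\tilde x$ and all $y_n,\tilde y_n$ have norm
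at most~$\rho$. Put $d_m=y_m-\tilde y_m$ on $\Omega\times\N$ and
$d_m(\cdot,0)=x-\tilde x$. Then $(g_n)$ is controlled by $(d_m)$ and~$\rho$.
\item\label{inverse} Suppose that all $z_n,\tilde z_n$ have norm at most~$\rho$.
Put $d_m=z_m-\tilde z_m$ on $\Omega\times\N$ and $d_m(\cdot,0)=0$. Then $(g_n)$ is
controlled by $(d_m)$ and~$\rho$. Moreover, $x-\tilde x=\sum_nh_n$ with disjointly
supported $h_n$, and $(h_n)$, regarded as a family supported on
$\Omega\times\{1\}$, is also controlled by $(d_m)$ and~$\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases $\abs{g_n}\le48t_{n-1}$ by~\eqref{bounded}.

\eqref{direct} Set $y_m(s,0)=x(s)$ for all~$m$. Let $E_n$ consist of the points
$(s,j)\in\Omega\times\N$ for which there are $m\le n$ and $i\ge0$ with
$$
\abs{i-j}\le n-m+2\quad\text{and}\quad
\max\bigl(\abs{y_m(s,i)},\abs{y_{m+1}(s,i)}\bigr)>t_m.
$$
By~\eqref{chebyshev} and admissibility,
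$$
\nu(E_n)\lesssim\sum_{m\le n}(n-m+1)(\rho/t_m)^p\lesssim(\rho/t_n)^p.
$$
We claim that, for $(s,j)\notin E_n$,
\begin{equation}\label{quiet}
z_n(s,j)=y_n(s,j),\qquad u_{n+1}(s,j)=y_{n+1}(s,j-1).
\end{equation}
For fixed $s$, these equalities hold for all $j$ when $n\ll0$. Suppose that the
claim holds for $n-1$, and let $(s,j)\notin E_n$. If $i\ge1$ and $\abs{i-j}\le1$,
then $(s,i)\notin E_{n-1}$, so $u_n(s,i)=y_n(s,i-1)$. This number and
$y_{n+1}(s,i)$ have absolute value at most~$t_n$. Now~\eqref{quiet} follows from
Lemma~\ref{exchange}\eqref{forward}.

Define $\tilde E_n$ similarly from $\tilde x$ and~$\tilde y$. Then $g_n$ vanishes
outside $E_n\cup\tilde E_n$, which proves~(a).

For (b), let $E$ be the set of $(s,j)$ such that
$(s,i)\in E_{n-r-1}\cup\tilde E_{n-r-1}$ for some $i$ with $\abs{i-j}\le r+1$. Then
$\nu(E)\lesssim r(\rho/t_{n-r-1})^p$. The sequence $z_n$ is obtained from $u_{n-r}$
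and $y_{n-r+1},\dots,y_{n+1}$ by $r+1$ steps of~\eqref{recursion}. By
Lemma~\ref{exchange}\eqref{local} and~\eqref{quiet}, outside $E$ the number
$z_n(s,j)$ is an $L^{r+1}$-Lipschitz function of the entries $y_m(s,i)$ with
$n-r\le m\le n+1$ and $\abs{i-j}\le r+2$. The same function computes
$\tilde z_n(s,j)$ from~$\tilde y$. Thus (b) holds with $e_{n,r}=48t_{n-1}\one_E$.

\eqref{inverse} This time, let $E_n$ be the set of $(s,j)$ such that one of
$z_n,z_{n+1},\tilde z_n,\tilde z_{n+1}$ has absolute value greater than $t_n/2$ at
some $(s,i)$ with $\abs{i-j}\le1$. Then $\nu(E_n)\lesssim(\rho/t_n)^p$. If
$(s,j)\notin E_n$, then~\eqref{approximation} gives
\begin{equation}\label{small}
\abs{u_{n+1}(s,i)}\le t_n/2+12t_{n+1}\le t_n\qquad(\abs{i-j}\le1),
\end{equation}
so Lemma~\ref{exchange}\eqref{backward} applies to the $n$-th step at $(s,j)$. In
particular, if $(s,j)\notin E_{n-1}$ and $(s,j+1)\notin E_n$, then
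$$
y_n(s,j)=u_n(s,j+1)=z_n(s,j).
$$
The same holds with tildes, which proves (a) for~$(g_n)$.

Recall that $y_n$ is the second component of $\Theta_{n-1}^{-1}(z_{n-1},u_n)$.
Replace $u_n$ here by $u_n^{(r)}$. By~\eqref{approximation}, $y_n(s,j)$ is within
$12L^{r+1}t_{n+r}$ of a fixed $L^{r+1}$-Lipschitz function of the entries
$z_m(s,i)$ with $n-1\le m\le n+r$ and $\abs{i-j}\le r+1$. Thus (b) holds with
$e_{n,r}=24L^{r+1}t_{n+r}\one_{\{g_n\ne0\}}$.

It remains to treat $x-\tilde x$. For almost every $s$, we have $(s,1)\notin E_n$
for $n\ll0$. Let $A_n$ be the set of $s$ for which $n$ is the least index with
$(s,1)\in E_n$. If $(s,1)\notin E_m$ for all $m<n$, then
Lemma~\ref{exchange}\eqref{backward} and~\eqref{small} give
$$
x(s)=u_n(s,1),\qquad\abs{x(s)}\le t_{n-1},
$$
and likewise for~$\tilde x$. In particular, $x=\tilde x=0$ almost everywhere
outside $\bigcup_nA_n$. Put $h_n=(x-\tilde x)\one_{A_n}$. Since
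$\mu(A_n)\le\nu(E_n)$, condition (a) holds. Replacing $u_n$ by $u_n^{(r)}$ again,
we obtain (b) with $e_{n,r}=24L^rt_{n+r}\one_{A_n\times\{1\}}$.
\end{proof}

We now absorb all components of $\ell_q(X)$ at once.

\begin{theorem}\label{tame}
There is $K=K(p,q)$ such that, for every $\varepsilon>0$, there is a
$(K,\varepsilon)$-tame bijection from $W$ onto~$X$.
\end{theorem}

\begin{proof}
Fix $0<\delta\le1/(100L^2)$. For each $c\in\N$ define an admissible sequence
$(t_{c,n})_{n\in\Z}$ by
$$
t_{c,0}=1,\qquad t_{c,n+1}=\delta\,2^{-c-\abs n}\,t_{c,n},
$$
and let $f_c$ be the corresponding bijection from Proposition~\ref{cascade}. For
fixed $c$, the intervals $J_{c,n}=[t_{c,n+3},t_{c,n-2}]$ form a sparse family.
Choose positive integers $M_{c,n}$ so that the whole family
$(M_{c,n}^{-1/p}J_{c,n})_{c,n}$ is sparse. To do this, enumerate the pairs $(c,n)$
and place each new interval below one quarter of all earlier left endpoints.

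Let $\Sigma$ be the disjoint union of the measure spaces
$\Sigma_{c,n}=(\Omega\times\N,M_{c,n}\nu)$, and let $Y=L_{p,q}(\Sigma)$. We
represent an element of $Y$ by a family $y=(y_{c,n})$ of functions on
$(\Omega\times\N,\nu)$, its restriction to $\Sigma_{c,n}$ being
$M_{c,n}^{-1/p}y_{c,n}$. This restriction has norm $\norm{y_{c,n}}$.

For $x=(x_c)\in W$ and $y\in Y$, define $F(x,y)=(z_{c,n})$ by
$$
\bigl(z_{c,n}(s,\cdot)\bigr)_n=f_c\bigl(x_c(s),(y_{c,n}(s,\cdot))_n\bigr).
$$
Define $F^{-1}$ on $Y$ in the same way from the maps~$f_c^{-1}$. We estimate the
two maps together. Take two vectors in the domain of one of them, that is, in
$W\oplus_qY$ or in~$Y$. Let $D$ be their distance and $\rho$ the sum of their
norms. For each $c$, Lemma~\ref{control} provides functions $d_{c,m}$ and
controlled families. Apart from the difference of the two inputs in $Y$, which has
norm at most $D$, the difference of the outputs consists of $\pm(g_{c,n})_{c,n}$
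and, in the case of $F^{-1}$, of $(\sum_nh_{c,n})_c$. We must estimate the first
of these in $Y$ and the second in~$W$.

First we observe that
\begin{equation}\label{input}
\sum_{c,m}\norm{d_{c,m}^{J_{c,m}}}^q\lesssim D^q.
\end{equation}
For the parts on $\Omega\times\N$, apply Lemma~\ref{heights}\eqref{lower} on
$\Sigma$ to the intervals $M_{c,m}^{-1/p}J_{c,m}$. For the parts on
$\Omega\times\{0\}$, apply it on $\Omega$ for each fixed $c$, and then sum
over~$c$.

Let $(v_{c,n})$ denote either $(g_{c,n})$ or $(h_{c,n})$, and let $e_{c,n,r}$ be
the functions in~(b). Let $w_{c,n}$ be the restriction of $v_{c,n}$ to the set
where
$$
\abs{v_{c,n}}>\max\bigl(2e_{c,n,1},\,t_{c,n+1}\bigr).
$$
By (a) and (b),
\begin{equation}\label{error}
\norm{v_{c,n}-w_{c,n}}\lesssim
\Bigl(\frac{t_{c,n-1}}{t_{c,n-2}}+\frac{t_{c,n+1}}{t_{c,n}}\Bigr)\rho
\lesssim\delta\,2^{-c-\abs n}\rho.
\end{equation}
If $w_{c,n}(s,j)\ne0$, then (b) with $r=1$ gives $m$ and $i$ such that
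$\abs{m-n}\le1$, $\abs{i-j}\le3$, and
$$
t_{c,n+1}<\abs{w_{c,n}(s,j)}\le4L^2\abs{d_{c,m}(s,i)}.
$$
Hence $\abs{d_{c,m}(s,i)}>t_{c,n+2}\ge t_{c,m+3}$. Since also
$\abs{w_{c,n}}\le48t_{c,n-1}\le48t_{c,m-2}$, we get
$\abs{w_{c,n}(s,j)}\lesssim d_{c,m}^{J_{c,m}}(s,i)$. There are at most $21$ choices
of $(m-n,i-j)$, so~\eqref{input} yields
\begin{equation}\label{output}
\sum_{c,n}\norm{w_{c,n}}^q\lesssim D^q.
\end{equation}

The nonzero values of $\abs{w_{c,n}}$ lie in $J_{c,n}$. If $v=g$, then
Lemma~\ref{heights}\eqref{upper} on $\Sigma$ and~\eqref{output} give
$\norm{(w_{c,n})_{c,n}}_Y\lesssim D$. If $v=h$, then for fixed $c$ the functions
$w_{c,n}$ are disjointly supported. Applying the same lemma on $\Omega$ and summing
over $c$, we get $\norm{(\sum_nw_{c,n})_c}_W\lesssim D$. Both bounds remain valid if
some of the $w_{c,n}$ are omitted.

Together with~\eqref{error}, this shows that for every finite set $\Lambda$ of
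pairs, the distance between the two outputs is at most
\begin{equation}\label{final}
CD+C\delta\rho\sum_{(c,n)\notin\Lambda}2^{-c-\abs n}
+\sum_{(c,n)\in\Lambda}\bigl(\norm{g_{c,n}}+\norm{h_{c,n}}\bigr).
\end{equation}
Here $C=C(p,q)$, and $h_{c,n}=0$ in the case of~$F$. Take first
$\Lambda=\varnothing$. Letting one input be zero, we see that $F$ maps
$W\oplus_qY$ into $Y$ and that $F^{-1}$ maps $Y$ into $W\oplus_qY$. They are
mutually inverse by Proposition~\ref{cascade}, and both are
$(C,3C\delta)$-Lipschitz.

Now let $\eta>0$. Choose $\Lambda$ so that the middle term of~\eqref{final} is at
most $\eta\rho/2$. Apply (b) to each of the finitely many remaining terms, with $r$
so large that the norms of the error functions add up to at most $\eta\rho/2$.
Neither $\Lambda$ nor $r$ depends on the inputs. Since $\norm{d_{c,m}}\le2D$, the
expression~\eqref{final} is at most $K_\eta D+\eta\rho$ for some $K_\eta$. Thus $F$
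is $(C,3C\delta)$-tame.

If $\Omega=(0,\infty)$, then $Y$ is isometric to~$X$. If $\Omega=\N$, then $\Sigma$
consists of countably many atoms of integer mass, so $Y$ is isometric to the
subspace of $X$ of sequences which are constant on the sets of a partition. In
either case $Y$ is isometric to the range of a contractive projection on~$X$.
Denote its kernel by~$Y'$. Then $X$ is isomorphic to $Y\oplus_qY'$ with an absolute
constant, and $W$ is isometric to $W\oplus_qX$. Therefore
$F\oplus\mathrm{id}_{Y'}$ gives the required bijection when $\delta$ is small
enough.
\end{proof}

\begin{corollary}\label{homeomorphic}
The spaces $X$ and $\ell_q(X)$ are uniformly homeomorphic.
\end{corollary}

\begin{proof}
Both spaces are isomorphic to their squares. Apply Theorem~\ref{tame} and
Proposition~\ref{glue}.
\end{proof}

\section{Linear embeddings of $\ell_q(\ell_{p,q})$}\label{linear}

If $q<p$, then $L_{p,q}(0,\infty)$ is $q$-convex and $r$-concave for some
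$r<\infty$; see~\cite{Creekmore}. By the Maurey--Khintchine inequality
\cite[Theorem~1.d.6]{LT}, the average of $\norm{\sum_i\pm f_i}$ over all signs is
therefore equivalent to $\norm{(\sum_if_i^2)^{1/2}}$. Also, \eqref{levels} shows
that $\norm g_{L_p}\lesssim\norm g$. If $N\ge2$ and the nonzero values of $\abs g$
lie in an interval $[a,aN^3]$, then~\eqref{levels} and H\"older's inequality give
\begin{equation}\label{holder}
\norm g\lesssim(\log N)^{1/q-1/p}\norm g_{L_p}.
\end{equation}

The compactness argument which starts the next proof is a version for functions of
the dichotomy for block sequences in \cite[Theorem~3]{ACL} and
\cite[Theorem~4.8]{KPSTT}.

\begin{theorem}\label{no-embedding}
If $1\le q<p<\infty$, then $\ell_q(\ell_{p,q})$ is not isomorphic to a subspace of
$L_{p,q}(0,\infty)$.
\end{theorem}

\begin{proof}
Suppose that $T$ is an isomorphic embedding. In this proof, constants may depend
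on~$T$. Let $f_{c,i}$ be the image of the $i$-th unit vector of the $c$-th copy of
$\ell_{p,q}$. By unconditionality, all finitely supported scalar families satisfy
\begin{equation}\label{square}
\Bignorm{\Bigl(\sum_{c,i}a_{c,i}^2f_{c,i}^2\Bigr)^{1/2}}
\approx\Bigl(\sum_c\norm{(a_{c,i})_i}^q\Bigr)^{1/q}.
\end{equation}
Since the basis of $\ell_{p,q}$ is symmetric, we may pass to a subsequence in each
row $(f_{c,i})_i$ without affecting~\eqref{square}.

For a function $g$, put $b(g)=\bigl(2^l\mu(\abs g>2^l)^{1/p}\bigr)_{l\in\Z}$, so
that $\norm{b(g)}_{\ell_q}\approx\norm g$. We claim that for each $c$ the bounded
set $\{b(f_{c,i}):i\in\N\}$ is relatively compact in $\ell_q(\Z)$. Otherwise there
are $\gamma>0$, distinct indices $i_m$, and disjoint finite sets $S_m\subseteq\Z$
with $\norm{b(f_{c,i_m})\one_{S_m}}_{\ell_q}\ge\gamma$. Since $b(g)$ increases with
$\abs g$, this gives
$$
\gamma n^{1/q}\lesssim
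\Bignorm{\Bigl(\sum_{m\le n}f_{c,i_m}^2\Bigr)^{1/2}}\approx n^{1/p}
$$
for all $n$, which is impossible. Passing to rapidly convergent subsequences, we
may therefore assume that
\begin{equation}\label{majorant}
b(f_{c,i})\le\beta_c\quad\text{for all }i,\qquad\text{where }\beta_c\in\ell_q(\Z).
\end{equation}

Fix $k\in\N$. Choose $l_0\in\N$ with
$\sum_{c\le k}\sum_{\abs l>l_0}\beta_c(l)^q\le1$, and fix an integer
$N\ge k2^{2l_0+1}$. Select any $N$ terms from each of the first $k$ rows, relabel
them $f_{c,1},\dots,f_{c,N}$, and put
$$
h=\Bigl(\sum_{c\le k}\sum_{i\le N}\frac{\abs{f_{c,i}}^p}{i}\Bigr)^{1/p},\qquad
\sigma=\Bigl(\sum_{c\le k}\sum_{i\le N}\frac{f_{c,i}^2}{i^{2/p}}\Bigr)^{1/2}.
$$
By~\eqref{square}, $\norm\sigma\approx k^{1/q}(\log N)^{1/q}$.

We estimate $h$ from above. Define $h_0$ like $h$, after restricting every
$f_{c,i}$ to the set where $2^{-l_0}<\abs{f_{c,i}}\le2^{l_0+1}$. For $c\le k$ and
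$\abs l>l_0$, define $h_{c,l}$ like $h$, using only row $c$ and restricting
$f_{c,i}$ to the set where $2^l<\abs{f_{c,i}}\le2^{l+1}$. By the choice of $N$,
inequality~\eqref{holder} applies to each of these functions. Moreover,
$$
\norm{h_0}_{L_p}^p\lesssim k\log N,\qquad
\norm{h_{c,l}}_{L_p}^p\lesssim\beta_c(l)^p\log N.
$$
As $q<p$, we have $h\le h_0+(\sum_{c,l}h_{c,l}^q)^{1/q}$. So~\eqref{holder} and
$q$-convexity give
\begin{equation}\label{collision}
\norm h\lesssim k^{1/p}(\log N)^{1/q}.
\end{equation}

Next we show that the terms can be selected so that $\norm\sigma\le\norm h+1$. If
$p\le2$, then $\sigma\le h$ for every selection. Let $p>2$. For each $c$ and each
$a>0$, we have $\int_0^a\abs{f_{c,i}}\to0$ as $i\to\infty$. Indeed, by the
Cauchy--Schwarz inequality and~\eqref{square}, the sum of any $n$ of these
integrals is at most $C_an^{1/2+1/p}=o(n)$. Thus $b(f_{c,i}\one_{(0,a)})\to0$
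coordinatewise. By~\eqref{majorant} and dominated convergence,
$\norm{f_{c,i}\one_{(0,a)}}\to0$. On the other hand,
$\norm{g\one_{(a,\infty)}}\to0$ as $a\to\infty$ for every $g\in L_{p,q}(0,\infty)$.
We can therefore select the $kN$ terms one after another so that their distances to
their restrictions to disjoint intervals add up to at most~$1$. For these
restrictions, the expressions defining $\sigma$ and $h$ coincide. Hence
$\norm\sigma\le\norm h+1$.

Together with~\eqref{collision}, this yields $k^{1/q}\lesssim k^{1/p}$ with a
constant independent of $k$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Corollary~\ref{homeomorphic}, it remains to show that $X$ and $\ell_q(X)$ are
not isomorphic. If $q<p$, this follows from Theorem~\ref{no-embedding}, because
$\ell_{p,q}$ embeds into $X$ and $X$ embeds into $L_{p,q}(0,\infty)$. If $q>p$, the
duals of the two spaces are isomorphic to $L_{p',q'}(\Omega)$ and
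$\ell_{q'}(L_{p',q'}(\Omega))$, where the conjugate exponents satisfy
$1<q'<p'<\infty$. These are not isomorphic by the first case.
\end{proof}

Combining Theorem~\ref{main} with the theorem of~\cite{JLS} on $\ell_p$, we obtain
the answer for the whole scale of sequence spaces.

\begin{corollary}
Let $1<p<\infty$ and $1\le q<\infty$. Then $\ell_{p,q}$ is determined by its
uniform structure if and only if $p=q$.
\end{corollary}

The uniform homeomorphism also makes Pe\l czy\'nski's decomposition method
available. It shows that $\ell_{p,q}$ is primary up to uniform homeomorphism.

\begin{corollary}
If $\ell_{p,q}=Y_1\oplus Y_2$, then $Y_1$ or $Y_2$ is uniformly homeomorphic
to~$\ell_{p,q}$.
\end{corollary}

\begin{proof}
Put $X=\ell_{p,q}$ and $W=\ell_q(X)$. By~\cite{CL}, in any decomposition of a space
with a symmetric basis into two summands, one of them contains a complemented copy
of the whole space. So we may assume that $Y_1\simeq X\oplus Y_0$. The space $Y_0$
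is isomorphic to a complemented subspace of $W$, and $W\simeq\ell_q(W)$. The
decomposition method gives $W\oplus Y_0\simeq W$. By
Corollary~\ref{homeomorphic}, $Y_1$ is uniformly homeomorphic to $W\oplus Y_0$, and
hence to~$X$.
\end{proof}

Our results do not cover the unit interval. The space $\Sigma$ in
Theorem~\ref{tame} has infinite measure, and the linear argument needs a copy of
$\ell_{p,q}$ in~$X$.

\begin{question}
Is $L_{p,q}(0,1)$ determined by its uniform structure when $p\ne q$?
\end{question}

\end{document}
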